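\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\Del}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ba}{\mathcal{B}_\alpha}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\sgn}{sgn}

\title[Duchon-Robert solutions]{A short construction of Duchon-Robert
solutions for the Rayleigh-Taylor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beck, Sosoe and Wong on analytic vortex
sheets between two fluids under gravity. The multilinear estimates of earlier
proofs are replaced by a rational formula in a Banach algebra. We also show that
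the global part of the theorem is false as printed: it needs a condition at low
frequencies. We prove it under this condition, which is necessary and sufficient
for the existence of a small solution.
\end{abstract}
\maketitle

\section{Introduction}
Two ideal incompressible fluids fill the plane and are separated by the graph of
a function $y(x,t)$. The upper fluid has constant density $\rho_+$ and the lower
one has constant density $\rho_-$. On each side of the graph, the velocity
$\mathbf v$ and the pressure $\Pi$ satisfy
\[
\rho_\pm(\mathbf v_t+\mathbf v\cdot\nabla\mathbf v)+\nabla\Pi=\rho_\pm\,(0,g),
\qquad \operatorname{div}\mathbf v=0,
\]
where $g<0$ is the acceleration of gravity. The flow is a \emph{vortex sheet} if
its vorticity is concentrated on the graph. The densities then enter only
through the Atwood number
\[a=\frac{\rho_+-\rho_-}{\rho_++\rho_-}\in(-1,1),\]
which is positive when the heavy fluid is on top.

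For $a=0$, Duchon and Robert \cite{DR} showed that any interface whose slope has
mean zero and is small in the Wiener algebra can be given a vorticity for which
the sheet exists forever and is analytic at positive times. Beck, Sosoe and Wong
\cite{BSW} carried the construction over to $a\ne0$, globally in time for $a>0$
and on bounded intervals for $a<0$. Milgrom and Ambrose \cite{MA} applied the
method to boundary value problems in time, and further applications are surveyed
in \cite{A}.

The proof in \cite{BSW} expands the velocity in a series of multilinear singular
integrals. It takes from \cite{DR} bounds for these operators and for their
differences, and applies them to each non-linear term in turn. Some of these
terms carry a time derivative and need a separate linear estimate. We remove
these steps by two observations. First, the difference quotient of $y$ belongs
to a Wiener algebra in \emph{two} variables, on which the principal value
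integral is a linear map of norm at most one. The velocity is thus a bounded
linear image of a rational function in a Banach algebra, and its smooth
dependence on the unknowns is automatic. Second, if the equations are kept in
conservation form, the forcing terms contain no time derivative. What remains is
one scalar integral estimate and the inverse function theorem. No result of
\cite{DR} or \cite{BSW} is used.

Several ingredients are borrowed. The function spaces, and the integration of
the growing mode backwards in time, are due to Duchon and Robert. The separate
treatment of bounded frequencies for $a<0$ is from \cite{BSW}. The conserved
density is, up to constants, the derivative of the canonical variable of
Benjamin and Bridges \cite{BB}. Writing a difference quotient as an average of
translates is the classical way to compute the symbols of Calder\'on's
commutators (see \cite{M}). It is used term by term in Wiener norms in
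\cite[Section 3]{CCGS}, and algebras of functions of two variables containing
difference quotients are familiar in operator theory (see \cite{AP}). Our point
is that working in such an algebra makes the term by term analysis unnecessary.

In the last section, which the existence proof does not use, we show that the
global statement in \cite{BSW} requires a correction when $a\ne0$.

\section{The vortex sheet equations}
Let $u=y_x$, and let $2(1+\om)$ be the density of the vorticity with respect to
$\mathrm{d}x$. Put
\begin{equation}\label{eq:p}
p(x,h)=\frac{y(x)-y(x-h)}{h}=\int_0^1u(x-sh)\ud s.
\end{equation}
By the Biot-Savart law, the mean of the velocities on the two sides of the sheet
is
\begin{equation}\label{eq:BS}
v_1=-\frac1\pi\,\pv\!\int\frac{p\,(1+\om(x-h))}{1+p^2}\frac{\mathrm{d}h}{h},
\qquad
v_2=\frac1\pi\,\pv\!\int\frac{1+\om(x-h)}{1+p^2}\frac{\mathrm{d}h}{h}.
\end{equation}
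Principal values are taken at both $0$ and $\infty$. With $\gamma=-ag$, the
equations of motion \cite{SSBF,SS} are
\begin{equation}\label{eq:VS}
u_t=A_x,\qquad q_t=\gamma u+E_x,\qquad u(0)=u_0,
\end{equation}
where
\begin{equation}\label{eq:qAE}
\begin{gathered}
q=\om-a(v_1+uv_2),\qquad A=v_2-uv_1,\\
E=-v_1(1+q)+\frac a2\Big(\frac{(1+\om)^2}{1+u^2}-1-v_1^2-v_2^2\Big).
\end{gathered}
\end{equation}
This is the system of \cite[Section 2]{BSW}, before its linear part is separated
from the rest.\footnote{We refer throughout to the arXiv text of \cite{BSW}. The
remainder $G_2$ is displayed there with the opposite sign to the one dictated by
the equations of motion. Adopting that sign replaces $E$ by $2(Hu+a\om)-E$, where
$H$ is the Hilbert transform. This has the same linear part as $E$, and all our
proofs apply to it unchanged.}
The unknowns are $u$ and $\om$, only $u(0)$ is prescribed, and derivatives are
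taken in the sense of distributions.

We write $H$ and $\La$ for the operators with symbols $-i\sgn\xi$ and $|\xi|$,
where $\sgn0=0$. Thus $\partial_xH=\La$ and $\partial_xH^2=-\partial_x$.

\begin{defn}[\cite{DR}]\label{def:spaces}
The space $B_0$ consists of the real functions
$f(x)=\int e^{ix\xi}\ud\widehat f(\xi)$ with $\widehat f$ a finite complex
measure. Its norm is $\|f\|_{B_0}=|\widehat f|(\R)$. The mean of $f$ is
$\widehat f(\{0\})$.

Let $\alpha\ge0$, and let $J=[0,T]$, or $J=[0,\infty)$ if $T=\infty$. A majorant
of $f\in C(J;B_0)$ is a finite positive measure $\mu$ such that
\[e^{\alpha t|\xi|}|\widehat f(t)|\le\mu\qquad\text{for all }t\in J.\]
The space $\Ba(J)$ consists of those $f$ which have a majorant, and $\|f\|$ is
the infimum of $\mu(\R)$ over all majorants. We write $\Ba=\Ba([0,\infty))$.
\end{defn}

At time $t>0$, an element of $\Ba(J)$ is analytic in the strip
$|\Im x|<\alpha t$. The space $\Ba(J)$ is a Banach algebra with unit. Indeed,
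the convolution of two majorants is a majorant of the product, because
$|\xi+\xi'|\le|\xi|+|\xi'|$. Moreover, if $f_n$ has majorant $\mu_n$ and
$\sum\mu_n(\R)<\infty$, then $\sum f_n$ converges in $B_0$ uniformly in $t$, and
its tails are majorized by those of $\sum\mu_n$. This gives completeness.

From now on we fix
\[b=\sqrt{1-a^2},\qquad \alpha=b/4,\]
and we let $\Del$ be the operator with symbol
\[m(\xi)=\sqrt{b^2+\gamma/|\xi|}.\]
It will only be used at frequencies $\xi\neq0$ where the radicand is positive.

\begin{thm}\label{mainthm}
Let $|a|<1$.

\emph{(i)} If $a\ge0$, there is $\eps_1>0$ such that for every $u_0\in B_0$ with
mean zero and $\|\Del u_0\|_{B_0}\le\eps_1$, the system \eqref{eq:VS} has a
global solution $(u,\om)\in\Ba\times\Ba$. It satisfies
$\|u\|+\|\om\|\le C\|\Del u_0\|_{B_0}$. As $t\to\infty$, both $u(t)$ and
$\om(t)$ tend to zero in $B_0$, and hence uniformly.

\emph{(ii)} For either sign of $a$ and every $0<T<\infty$, there is
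$\eps_2(T)>0$ such that for every $u_0\in B_0$ with $\|u_0\|_{B_0}\le\eps_2$,
some pair $(u,\om)\in\Ba\times\Ba$ solves \eqref{eq:VS} for $0\le t\le T$.
\end{thm}

Part (ii) contains the second assertion of \cite[Theorem 1]{BSW}. Part (i) is
the first assertion, with a correction. That assertion is printed for $|a|<1$,
although it is argued only for $a\ge0$, and it assumes smallness of
$\|u_0\|_{B_0}$ rather than $\|\Del u_0\|_{B_0}$. The two norms coincide when
$a=0$. When $a>0$ they are equivalent on data whose spectrum avoids a fixed
neighborhood of the origin, such as mean zero data of a given period. In general
they are not, since $m(\xi)\sim(\gamma/|\xi|)^{1/2}$ as $\xi\to0$. The
contraction argument in \cite{BSW} is centered at a linear solution with
$\om(0)=-(aH+\Del)u_0$, so it tacitly needs the hypothesis of (i). No other
argument can prove the printed statement:

\begin{thm}\label{sharpthm}
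\emph{(i)} If $a\neq0$ and $\eps>0$, the function
$u_0=\eps\,\Im\,(1-ix)^{-1/4}$ has mean zero and $\|u_0\|_{B_0}=\eps$, but
\eqref{eq:VS} has no global solution in
$\mathcal B_\beta\times\mathcal B_\beta$, of any size, for any $\beta\ge0$.

\emph{(ii)} If $a>0$, there are $r_0,C>0$ with the following property. For every
global solution with $\|u\|+\|\om\|\le r_0$, the function $u_0$ has mean zero
and $\|\Del u_0\|_{B_0}\le C(\|u\|+\|\om\|)$.
\end{thm}

Thus Theorem \ref{mainthm}(i) covers every initial slope that admits a
sufficiently small global solution.

Section \ref{sec:linear} deals with the linear problem and Section
\ref{sec:nonlinear} with the non-linear terms. The two parts of Theorem
\ref{mainthm} follow in Sections \ref{sec:global} and \ref{sec:local}. Theorem
\ref{sharpthm} is proved in Section \ref{sec:sharp}.

\section{The linear problem}\label{sec:linear}
Define
\begin{equation}\label{eq:FG}
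F=A-H(q-aHu),\qquad G=E-Hu-a(q-aHu).
\end{equation}
Then \eqref{eq:VS} is the same as
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
u_t-au_x&=\La q+F_x,\\
q_t-aq_x&=(b^2\La+\gamma)u+G_x,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
In this section $F$ and $G$ are regarded as given, and we solve for $(u,q)$.

\begin{lemma}\label{lem:linear}
Let $0<T\le\infty$, and let $S\subset\R\setminus\{0\}$ be a symmetric Borel set
on which $m\ge2\alpha$. Suppose that the Fourier transforms of $u_0\in B_0$ and
of $F,G\in\Ba(J)$ are carried by $S$, and that $\Del u_0\in B_0$. Then
\eqref{eq:lin} has a solution in $\Ba(J)^2$, with Fourier transform carried by
$S$, which depends linearly on $(u_0,F,G)$ and satisfies
\[\|u\|+\|q\|\le C(a)\big(\|\Del u_0\|_{B_0}+\|F\|+\|G\|\big).\]
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of $m|\widehat u_0|$ and majorants of $F$ and $G$,
restricted to $S$. We identify measures with their densities with respect to
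$\mu$. The densities $\widehat F,\widehat G$ are continuous in $t$ with values
in $L^1(\mu)$, so we may choose them jointly measurable, with
\[
|\widehat F|,\ |\widehat G|\le e^{-\alpha t|\xi|},\qquad m|\widehat u_0|\le1.
\]
Fix $\xi\in S$, and put $\lambda=|\xi|m$ and $\sigma=\sgn\xi$. Since
$b^2|\xi|+\gamma=\lambda m$, the unknowns $w=m\widehat u$ and $z=\widehat q+w$
make the system triangular:
\[
z_t=(ia\xi+\lambda)z+i\sigma\lambda\,(\widehat F+\widehat G/m),\qquad
w_t=(ia\xi-\lambda)w+\lambda\,(z+i\sigma\widehat F).
\]
We solve the first equation backwards and then the second forwards:
\[
z=-i\sigma I^+(\widehat F+\widehat G/m),\qquad
w=e^{(ia\xi-\lambda)t}m\widehat u_0+I^-(z+i\sigma\widehat F),
\]
where
\[
I^+f(t)=\int_t^T\lambda e^{(ia\xi+\lambda)(t-s)}f(s)\ud s,\qquad
I^-f(t)=\int_0^t\lambda e^{(ia\xi-\lambda)(t-s)}f(s)\ud s.
\]
Because $\alpha|\xi|\le\lambda/2$, the bound $|f(s)|\le e^{-\alpha s|\xi|}$
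implies
\[
e^{\alpha t|\xi|}|I^\pm f(t)|\le\int_0^\infty\lambda e^{-\lambda r/2}\ud r=2.
\]
As $1/m\le1/(2\alpha)$, it follows that $z$, then $w$, and then
$\widehat u=w/m$ and $\widehat q=z-w$ are bounded by $C(a)e^{-\alpha t|\xi|}$.
They are continuous in $t$ for each $\xi$, hence in $L^1(\mu)$ by dominated
convergence. So $C(a)\mu$ is a majorant of $u$ and $q$, and \eqref{eq:lin} holds
by Fubini's theorem. The resulting measures do not depend on the choice of $\mu$
and are linear in the data. Finally, $u$ and $q$ are real, since replacing $\xi$
by $-\xi$ conjugates all the coefficients.
\end{proof}

\section{The non-linear terms}\label{sec:nonlinear}
\begin{lemma}\label{lem:velocity}
The map $(u,\om)\mapsto(v_1,v_2)$ is smooth from
$\{(u,\om)\in\Ba(J)^2:\|u\|<1\}$ to $\Ba(J)^2$. It vanishes at the origin, where
its derivative is $(u,\om)\mapsto(-Hu,H\om)$. Moreover,
\begin{equation}\label{eq:v1}
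\|v_1(t)\|_{B_0}\le\frac{1+\|\om\|}{1-\|u\|^2}\,\|u(t)\|_{B_0}.
\end{equation}
\end{lemma}

\begin{proof}
Repeat Definition \ref{def:spaces} for functions of two variables,
\[f(x,h)=\int e^{i(x\xi+h\eta)}\ud\widehat f(\xi,\eta),\]
keeping the weight $e^{\alpha t|\xi|}$, with no weight in $\eta$. For the same
reasons as before, this gives a Banach algebra $\mathcal A$. Consider the linear
maps
\[
\tau f(x,h)=f(x-h),\qquad Pf(x,h)=\int_0^1f(x-sh)\ud s,
\]
\[
Kf(x)=\frac1\pi\,\pv\!\int f(x,h)\frac{\mathrm{d}h}{h}.
\]
The Fourier transform of $\tau f$ is the image of $\widehat f$ under
$\xi\mapsto(\xi,-\xi)$. That of $Pf$ is the image of
$\widehat f\otimes\mathrm{d}s$ under $(\xi,s)\mapsto(\xi,-s\xi)$. The integrals
\[
\frac1\pi\int_{\delta<|h|<R}e^{ih\eta}\frac{\mathrm{d}h}{h}
=\frac{2i}\pi\int_\delta^R\frac{\sin h\eta}{h}\ud h
\]
are uniformly bounded and tend to $i\sgn\eta$ as $\delta\to0$, $R\to\infty$. By
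dominated convergence, $Kf$ exists at every point, and its Fourier transform is
the image of $i\sgn(\eta)\widehat f$ under $(\xi,\eta)\mapsto\xi$.

None of these operations changes $\xi$ or increases total variation. Hence
$\tau,P:\Ba(J)\to\mathcal A$ and $K:\mathcal A\to\Ba(J)$ have norm at most one,
and the same holds at each fixed time. We also read off that $K1=0$ and
$K\tau=KP=H$.

Now \eqref{eq:p} and \eqref{eq:BS} say that
\begin{equation}\label{eq:rational}
v_1=-K\,\frac{(Pu)(1+\tau\om)}{1+(Pu)^2},\qquad
v_2=K\,\frac{1+\tau\om}{1+(Pu)^2}.
\end{equation}
In a Banach algebra, multiplication is smooth, and $f\mapsto(1+f)^{-1}$ is
smooth for $\|f\|<1$, with $\|(1+f)^{-1}\|\le(1-\|f\|)^{-1}$. This proves the
smoothness and \eqref{eq:v1}. To first order at the origin,
\eqref{eq:rational} gives $v_1=-KPu=-Hu$ and $v_2=K(1+\tau\om)=H\om$.
\end{proof}

Since $\Ba(J)$ is a Banach algebra on which $H$ is bounded, the quantities in
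\eqref{eq:qAE} and \eqref{eq:FG} are also smooth functions of $(u,\om)$ for
$\|u\|<1$, and they vanish at the origin. The linear parts of $q$, $A$ and $E$
are
\begin{equation}\label{eq:linparts}
\om+aHu,\qquad H\om,\qquad Hu+a\om.
\end{equation}
Consequently $F$ and $G$ have zero derivative at the origin.

\begin{prop}\label{prop:inverse}
Suppose that $L$ is a bounded linear operator on $\Ba(J)^2$ which sends each
pair $(F,G)$ to a solution of \eqref{eq:lin} with $u_0=0$. Let $V\in\Ba(J)^2$
solve \eqref{eq:lin} with $F=G=0$ and initial slope $u_0$. If $\|V\|$ is
sufficiently small, then \eqref{eq:VS} has a solution $(u,\om)\in\Ba(J)^2$, of
norm at most $C\|V\|$, such that
\begin{equation}\label{eq:fixed}
\big(u,q(u,\om)\big)-L\big(F(u,\om),G(u,\om)\big)=V.
\end{equation}
\end{prop}

\begin{proof}
The left side of \eqref{eq:fixed} is a smooth function of $(u,\om)$ which
vanishes at the origin. Its derivative there is $(u,\om)\mapsto(u,\om+aHu)$,
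which has the bounded inverse $(u,q)\mapsto(u,q-aHu)$. By the inverse function
theorem, \eqref{eq:fixed} has a solution of norm at most $C\|V\|$ for all small
$V$. The pair $(u,q)=V+L(F,G)$ then satisfies \eqref{eq:lin} with $F,G$ given by
\eqref{eq:FG}, and this is \eqref{eq:VS}.
\end{proof}

\section{The case $a\ge0$}\label{sec:global}
Here $\gamma\ge0$, so $m\ge b$, and Lemma \ref{lem:linear} applies with
$T=\infty$ and $S=\R\setminus\{0\}$. Subtracting from $F$ and $G$ their means
does not change \eqref{eq:lin} or increase their norms. The lemma therefore
provides the operator $L$, as well as $V$ with $\|V\|\le C\|\Del u_0\|_{B_0}$.
Proposition \ref{prop:inverse} gives the solution and the bound on its norm.

By \eqref{eq:fixed}, $u$ and $q$ have mean zero at all times. If $\mu$ is the
sum of their majorants, then
\[
\|u(t)\|_{B_0}+\|q(t)\|_{B_0}\le\int_{\xi\neq0}e^{-\alpha t|\xi|}\ud\mu
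\longrightarrow0\qquad(t\to\infty).
\]
By \eqref{eq:v1}, $v_1(t)\to0$ in $B_0$, while $v_2(t)$ stays bounded. Hence
$\om=q+a(v_1+uv_2)$ tends to zero in $B_0$ too. This proves Theorem
\ref{mainthm}(i). \qed

\section{The case $a<0$}\label{sec:local}
We now prove Theorem \ref{mainthm}(ii); the argument works for either sign of
$a$. Let $J=[0,T]$ and $R=1+2|\gamma|/b^2$, and split the data $(u_0,F,G)$ of
\eqref{eq:lin} into the parts with frequencies $|\xi|>R$ and $|\xi|\le R$. For
$|\xi|>R$ we have $b^2/2\le m^2\le3b^2/2$, so Lemma \ref{lem:linear} applies and
$\Del$ is bounded. For $|\xi|\le R$ we solve forwards in time:
\[
\binom{\widehat u}{\widehat q}(t)=e^{tN}\binom{\widehat u_0}{0}
+\int_0^te^{(t-s)N}\,i\xi\binom{\widehat F}{\widehat G}(s)\ud s,\qquad
N=\begin{pmatrix}ia\xi&|\xi|\\ b^2|\xi|+\gamma&ia\xi\end{pmatrix}.
\]
As in Lemma \ref{lem:linear}, we read this in terms of densities with respect to
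$\mu$, now the sum of $|\widehat u_0|$ and majorants of $F$ and $G$. The factors
$\xi$, $e^{tN}$ and $e^{\alpha t|\xi|}$ are bounded for $|\xi|\le R$ and
$0\le t\le T$, so this part of the solution has the majorant $C(T)\mu$.

Adding the two parts, we obtain the operator $L$, as well as $V$ with
$\|V\|\le C(T)\|u_0\|_{B_0}$. Proposition \ref{prop:inverse} gives a solution in
$\Ba([0,T])^2$. It extends to an element of $\Ba\times\Ba$ if we set
$(u,\om)(t)=e^{-\alpha(t-T)\La}(u,\om)(T)$ for $t>T$. The proof of Theorem
\ref{mainthm} is complete. \qed

\section{The condition at low frequencies}\label{sec:sharp}
Theorem \ref{sharpthm} rests on the fact that a long wave changes its slope
slowly, so that the term $\gamma u$ in \eqref{eq:VS} has time to make $q$ large.

\begin{lemma}\label{lem:ode}
Let $\gamma\ne0$ and $k\ge0$. If Lipschitz functions $U,Q$ on $[0,\infty)$
satisfy
\[|U|,\ |Q|\le M,\qquad |U'|,\ |Q'-\gamma U|\le kM,\]
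then $|U(0)|\le(1+3/|\gamma|)M\sqrt k$.
\end{lemma}

\begin{proof}
For every $t>0$,
\[
|\gamma|\,t\,|U(0)|\le\Big|\gamma\int_0^tU\Big|+\tfrac12|\gamma|kMt^2
\le2M+kMt+\tfrac12|\gamma|kMt^2.
\]
If $0<k\le1$, take $t=k^{-1/2}$. If $k=0$, let $t\to\infty$. If $k>1$, use
$|U(0)|\le M$.
\end{proof}

To exclude large solutions as well as small ones, we need a bound on the
velocity that does not assume smallness.

\begin{lemma}\label{lem:bounded}
For all $u,\om\in B_0$, the principal values \eqref{eq:BS} exist at every point,
and $|v_1|+|v_2|\le C(1+\|u\|_{B_0})(1+\|\om\|_{B_0})$.
\end{lemma}

\begin{proof}
Fix $x$ and let $f=1+\om$, so that
\[\pi(v_2+iv_1)=\pv\!\int\frac{f(x-h)}{1+ip}\frac{\mathrm{d}h}{h}.\]
The function $p_0(h)=\int e^{-|h\xi|}e^{ix\xi}\ud\widehat u(\xi)$ is real and
even, and its variation on $(0,\infty)$ is at most $\|u\|_{B_0}$. Since
$|\int_0^1e^{-isr}\ud s-e^{-|r|}|\le C\min(|r|,|r|^{-1})$, we have
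\[\int|p-p_0|\frac{\mathrm{d}h}{|h|}\le C\|u\|_{B_0}.\]
The function $r\mapsto(1+ir)^{-1}$ is bounded by $1$ and $1$-Lipschitz on $\R$.
Replacing $p$ by $p_0$ therefore changes the integral by an absolutely
convergent one, of size at most $C\|u\|_{B_0}\|f\|_{B_0}$. What remains is
\[
\int_0^\infty\frac{W'(h)}{1+ip_0(h)}\ud h,\qquad
W(h)=-2i\int e^{ix\xi}\Big(\int_0^{h\xi}\frac{\sin r}{r}\ud r\Big)
\ud\widehat f(\xi),
\]
because $W'(h)=(f(x-h)-f(x+h))/h$. The function $W$ is bounded by
$C\|f\|_{B_0}$ and has limits at $0$ and $\infty$. An integration by parts shows
that the last integral converges and is at most $C(1+\|u\|_{B_0})\|f\|_{B_0}$ in
absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
(i) The formula
\[
u_0(x)=\frac{\eps}{\Gamma(1/4)}\int_0^\infty\sin(x\xi)\,e^{-\xi}\xi^{-3/4}\ud\xi
\]
shows that $u_0$ is odd, with mean zero and norm $\eps$. Suppose that there is a
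global solution in $\mathcal B_\beta\times\mathcal B_\beta$. By Lemma
\ref{lem:bounded}, the functions $u,q,A,E$ are bounded on $\R\times[0,\infty)$
by some $M$. Choose $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$ and $\int\phi=1$,
and for $\ell>0$ set
\[
U(t)=\int u(\ell x,t)\phi(x)\ud x,\qquad Q(t)=\int q(\ell x,t)\phi(x)\ud x.
\]
By \eqref{eq:VS}, after changing $Q$ on a null set, Lemma \ref{lem:ode} applies
with $k=\|\phi'\|_{L^1}/\ell$. Hence $U(0)=O(\ell^{-1/2})$ as $\ell\to\infty$.
But $u_0(x)\sim\eps\sin(\pi/8)x^{-1/4}$ as $x\to+\infty$, so
$U(0)\ge c\,\ell^{-1/4}$ for some $c>0$ and all large $\ell$. This is a
contradiction.

(ii) Let $r=\|u\|+\|\om\|$. If $r$ is small, Section \ref{sec:nonlinear} shows
that $u,q,A,E$ have a common majorant $\mu$ with $\mu(\R)\le Cr$. Take jointly
measurable densities with respect to $\mu$, bounded by $1$. For each $t$,
\eqref{eq:VS} gives, $\mu$-almost everywhere,
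\[
\widehat u(t)=\widehat u_0+\int_0^ti\xi\widehat A\ud s,\qquad
\widehat q(t)=\widehat q(0)+\int_0^t(\gamma\widehat u+i\xi\widehat E)\ud s.
\]
For $\mu$-almost every $\xi$, these identities hold for almost every $t$, so
their right sides satisfy the hypotheses of Lemma \ref{lem:ode} with $M=1$ and
$k=|\xi|$. Thus $|\widehat u_0|\le C|\xi|^{1/2}\mu$ as measures, and in
particular $u_0$ has mean zero. Since also $|\widehat u_0|\le\mu$ and
$m\le b+(\gamma/|\xi|)^{1/2}$, we conclude that $\|\Del u_0\|_{B_0}\le Cr$.
\end{proof}

\end{document}
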